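\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}
\def\done{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\sffamily
\title{Non-real zeros of derivatives and sharp growth estimates in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be real meromorphic on the unit disc, and suppose that all but finitely many zeros and poles of $f$ and $f^{(k)}$ are real, where $k \geq 2$. It is shown that $\log^+ T(r,f) = O(1/(1-r))$ if $f$ has finitely many poles or finitely many zeros. This estimate is sharp, and replaces Langley's bound $o((1-r)^{-4})$. Without the restriction on the number of zeros or poles, it holds if and only if the multiplicities of the poles satisfy an obviously necessary condition.\\
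Keywords: meromorphic function, non-real zeros, unit disc.
MSC 2010: 30D35, 30D45.
\end{abstract}

\section{Introduction}

A meromorphic function is called real if its values on the real axis are real or infinite. Wiman's conjecture, now a theorem \cite{BEL,SS}, asserts that a real entire function $f$ for which $ff''$ has only real zeros is a locally uniform limit of real polynomials with real zeros. Corresponding results for higher derivatives appear in \cite{EH,La05}. Much of this work rests on the paper \cite{LeO} of Levin and Ostrovskii, who obtained the bound $\log^+\log^+ M(r,f) = O(r \log r)$ under Wiman's hypotheses.

The growth problem for the unit disc $\Delta = D(0,1)$, where $D(a,r) = \{ z \in \C : |z-a|<r \}$, was taken up by Langley. Under the hypotheses of Theorem \ref{thm1} below, he proved \cite[Theorem 1.1]{La24} that
$$
\log^+ M(r,h) \leq \exp\left( o\left( (1-r)^{-4} \right) \right) \quad \hbox{as $r \to 1-$.}
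$$
He did not expect the exponent $4$ to be sharp, and gave an example with $k=2$ showing that it cannot be lowered below $1$. The first theorem closes this gap.

\begin{thm}
\label{thm1}
Let $k \geq 2$, and let $f$ be a real meromorphic function on $\Delta$ such that $f^{(k)}$ has finitely many non-real zeros. Let $h$ be one of $f$ and $1/f$, and assume that $h$ has finitely many poles and finitely many non-real zeros. Then
\begin{equation}
\label{main}
T(r,f) \leq \log^+ M(r,h) + O(1) \leq \exp \left( O\left( \frac1{1-r} \right) \right) \quad \hbox{as $r \to 1-$.}
\end{equation}
\end{thm}

The notation of value distribution theory is that of \cite{Hay}. A variant of Langley's example shows that (\ref{main}) is best possible for every $k$. For $A>0$ and real $B$, Bol's classical identity states that
\begin{equation}
\label{bol}
f(z) = (1-z)^{k-1} F(w), \quad w = \frac{A}{1-z} + B, \quad \hbox{implies} \quad
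f^{(k)}(z) = \frac{A^k F^{(k)}(w)}{(1-z)^{k+1}} ,
\end{equation}
and here $w$ maps $\Delta$ onto $\re w > B + A/2$. If $F(w) = \exp(e^w)$ then $F^{(k)}/F$ is a polynomial in $e^w$, so that $ff^{(k)}$ has no zeros in $\Delta$ when $B$ is large. Evidently $(1-r) \log\log M(r,f) \to A$. The inequality $\log M(r,f) \leq 2T(R,f)/(R-r)$, with $R = r + (1-r)^2$, then gives $(1-r) \log T(r,f) \to A$. Since both choices of $h$ are permitted here, in neither case can $O$ in (\ref{main}) be replaced by $o$, or the implied constant be made independent of $f$.

The method also applies when $f$ has both infinitely many zeros and infinitely many poles.

\begin{thm}
\label{thm2}
Let $k \geq 2$, and let $f$ be a real meromorphic function on $\Delta$ such that all but finitely many zeros and poles of $f$ and $f^{(k)}$ are real. Then:\\
(a) for each $\kappa > 0$,
$$
\log^+ \left| \frac{f'(z)}{f(z)} \right| = O\left( \frac1{1-|z|} \right) \quad \hbox{as $|z| \to 1-$ with $|\im z| \geq \kappa (1-|z|)$;}
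$$
(b) the number of distinct poles satisfies $\overline n(r,f) = O((1-r)^{-2})$ as $r \to 1-$;\\
(c) $\log^+ T(r,f) = O(1/(1-r))$ as $r \to 1-$ if and only if there exists $C>0$ such that every pole $b$ of $f$ has multiplicity at most $\exp( C/(1-|b|))$.
\end{thm}

The condition in (c) holds, for instance, when the poles are simple. It is not automatic: an example in Section \ref{examples} shows that under the hypotheses of Theorem \ref{thm2} alone $T(r,f)$ may grow arbitrarily fast. The last theorem dispenses with the reality of $f$.

\begin{thm}
\label{thm3}
Let $f$ and $h$ be as in Theorem \ref{thm1}, except that $f$ need not be real. Then $\log^+\log^+ M(r,h) = O((1-r)^{-2})$ as $r \to 1-$.
\end{thm}

Section \ref{examples} also shows that Theorems \ref{thm2}(b) and \ref{thm3} are sharp for $k=2$. In particular, Theorem \ref{thm1} fails for non-real functions.

The proof in \cite{La24} combines the Tsuji characteristic, Wiman-Valiron theory and the Levin-Ostrovskii factorisation. Of these only the last is used here, in a local form. A normality criterion of Schwick \cite{Sch} shows that $\log^+|f'/f|$ behaves like a positive harmonic function on each half of $\Delta$, and because a half-disc has right angles at $\pm 1$ this leads to the exponent $2$. The main step, Proposition \ref{keyprop}, is that for real $f$ the function $\log^+|f'/f|$ is almost superharmonic \emph{across} the real axis. This depends on a winding number inequality for $g' - \im g/\im z$, where $g = f^{(k-2)}$. The zeros of this expression are the non-real points at which the graph of $g$ has a real tangent line, and the idea of counting them comes from Klein's formula \cite{Klein} for real algebraic curves.

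Throughout, $z = x+iy$, while $dm$ denotes area measure and $\nabla^2$ the Laplacian, and
$$
L = \frac{f'}f, \quad \Phi = \frac{f^{(k)}}f .
$$
Positive constants, which may change between occurrences, are denoted by $C$ and $c$. In Sections \ref{normal} to \ref{key} they depend at most on $k$ and any parameters displayed.

\section{A Harnack inequality for the logarithmic derivative}\label{normal}

The following result is due to Schwick \cite{Sch}, and was extended to meromorphic functions by Bergweiler and Langley \cite{BL}. The constant $\infty$ is allowed as a limit function.

\begin{prop}
\label{schwick}
Let $k \geq 2$. The functions $f'/f$, where $f$ is analytic on $\Delta$ and $ff^{(k)}$ has no zeros there, form a normal family.
\end{prop}

\begin{lem}
\label{lemnormal}
If $f$ is analytic and $ff^{(k)} \neq 0$ on $D(z,\rho)$ then, at the point $z$,
\begin{equation}
\label{marty}
\rho^2 |L'| \leq C(1+\rho^2|L|^2), \quad \rho^k |\Phi| \leq C (1+\rho|L|)^k .
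\end{equation}
Moreover, if $\varepsilon>0$ and $\rho|L(z)| \geq C(\varepsilon)$, then $|f^{(j)}/(fL^j) - 1| < \varepsilon$ at $z$ for $0 \leq j \leq k$.
\end{lem}
\textit{Proof.} It may be assumed that $z=0$ and $\rho=1$. The first inequality is Marty's criterion. With $G = 1/L$, the functions $R_j = G^j f^{(j)}/f$ satisfy
\begin{equation}
\label{rec}
R_0 = R_1 = 1, \quad R_{j+1} = R_j + G R_j' - j G' R_j .
\end{equation}
If $L(0) \to \infty$ along a sequence of functions $f$, then $G \to 0$ locally uniformly, by normality and because the $L$ are analytic. Hence $R_j(0) \to 1$. This proves the last assertion, and the estimate for $\Phi$ when $|L(0)|$ is large. In the contrary case normality gives $|L| \leq C$ on $D(0,1/2)$, and it suffices to note that $\Phi$ is a polynomial in $L$ and its derivatives.
\done

\begin{lem}
\label{lemharnack}
Let $f$ be analytic, with $ff^{(k)} \neq 0$, on a bounded simply connected domain $\Omega$. Let $d(z) = {\rm dist}(z,\partial \Omega)$, let $[z,z']$ denote hyperbolic distance in $\Omega$ (with curvature $-1$), and set
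\begin{equation}
\label{uv}
u = 1 + \log^+ (d|L|), \quad v = u + \log^+ \frac1{d^k|\Phi|} .
\end{equation}
Then there is a smooth function $u_0 \geq 1$ with $|u-u_0| \leq C$ and $|\nabla^2 u_0| \leq Cd^{-2}$ on $\Omega$. Furthermore,
\begin{equation}
\label{harnack}
u(z) \leq C e^{[z,z']} u(z'), \quad v(z) \leq C e^{[z,z']} v(z') \quad (z,z' \in \Omega).
\end{equation}
\end{lem}
\textit{Proof.} Write the hyperbolic metric as $|dz|/\omega$. Then $\nabla^2 \log \omega = -\omega^{-2}$, and the theorems of Koebe and Bieberbach give $d/2 \leq \omega \leq 2d$ and $|\nabla \omega| \leq 2$. Set $u_0 = 1 + \frac12 \log (1+\omega^2|L|^2)$. Away from the zeros of $L$,
$$
\nabla^2 u_0 = - \frac{|L|^2}{1+\omega^2|L|^2} + \frac{2\omega^2|L|^2}{(1+\omega^2|L|^2)^2} \, |\nabla \log (\omega |L|)|^2 .
$$
Since $|\nabla \log(\omega|L|)| \leq 2/\omega + |L'/L|$, it follows from (\ref{marty}) and continuity that $\omega^2|\nabla^2 u_0| \leq C$ on $\Omega$. The same bound then holds for
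$v_0 = (k+1)u_0 - \log (\omega^k|\Phi|) + C$.
If this last constant is large enough, (\ref{marty}) gives $v_0 \geq 1$ and $cv \leq v_0 \leq Cv$.

It remains to prove (\ref{harnack}) for any smooth $w \geq 1$ with $\omega^2|\nabla^2 w| \leq C$. This condition is conformally invariant, so take $\Omega = \Delta$. For $1/2 \leq r<1$, write $w$ on $D(0,r)$ as the sum of its Poisson integral, which is positive, and a Green potential. The potential and its gradient at $0$ are bounded in modulus by
$$
C \int_{D(0,r)} \left( \log \frac r{|\zeta|} + \frac{r^2-|\zeta|^2}{r^2|\zeta|} \right) \frac{dm(\zeta)}{(1-|\zeta|^2)^2} \leq C \log \frac1{1-r} .
$$
Harnack's inequality now yields $|\nabla w(0)| \leq 2w(0)/r + C \log (1/(1-r))$. Choosing $r = w(0)/(1+w(0))$ gives $|\nabla w(0)| \leq 2w(0) + C\sqrt{w(0)}$. By invariance, $dw/ds \leq w + C \sqrt w$ along every geodesic, where $s$ is hyperbolic arc length. Thus $e^{-s/2}(\sqrt w + C)$ is non-increasing, which gives the result.
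\done

\section{A class of functions on a fixed disc}

Let $\F$ be the class of real meromorphic functions $f$ on $D(0,8)$ such that $f$ and $f^{(k)}$ have no non-real zeros or poles. For $f \in \F$, define $u$ and $v$ by (\ref{uv}), but with $|y|$ in place of $d$. If $a$ is real and $D(a,8\rho) \subseteq D(0,8)$ then $f(a+\rho z)$ belongs to $\F$, and its associated functions are $u(a+\rho z)$ and $v(a+\rho z)$.

Apply Lemma \ref{lemharnack} to the upper half of $D(0,8)$. Where $|z| \leq 7$ this domain has $y/7 \leq d \leq y$, and $e^{[z,i]} \leq C/y$ because its Riemann map extends conformally across $(-8,8)$. Hence
\begin{equation}
\label{local}
c y \, u(i) \leq u(z) \leq \frac{C u(i)}y, \quad v(z) \leq \frac{C v(i)}y \quad (|z| \leq 7, \ y>0).
\end{equation}

\begin{lem}
\label{lemmeans}
Let $f \in \F$ and $0<t \leq 1$, and set $\lambda = u(i) + \log (3/t)$. Then
$$
\int_{-5}^5 u(x+it) \, dx \leq C \lambda ,
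$$
and $\max_{t \leq y \leq 1} u(x+iy) \leq C\lambda$ for all $x \in [-2,2]$ outside a set of measure at most $1/4$. Moreover,
\begin{equation}
\label{area}
\int_{D(0,5)} \left( \log^+|L| + \log^+|\Phi| \right) dm \leq C u(i).
\end{equation}
\end{lem}
\textit{Proof.} Let $w$ be harmonic on the rectangle $|x|<6$, $t<y<t+2$, with boundary values $u_0$. Since $|\nabla^2 u_0| \leq Cy^{-2} = - C \nabla^2 \log (y/t)$, the maximum principle gives $|u_0 - w| \leq C \log (3/t)$. By (\ref{local}), the value of the positive function $w$ at the centre is at most $C\lambda$. Harmonic measure at the centre has density at least $c$ on the segment $J = [-5,5]+it$, and the first assertion follows.

On $[-2,2] \times [t,1]$, the contribution to $w$ from the boundary outside $J$ is at most $C$ times its value at the centre. The contribution from $J$ is at most the Poisson integral of $u_0|_J$ for the half-plane $y>t$. The second assertion therefore follows from the Hardy-Littlewood maximal theorem. Finally, (\ref{area}) results from integrating the first assertion with respect to $t$, and using (\ref{marty}), (\ref{local}) and symmetry.
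\done

\section{A local Levin-Ostrovskii factorisation}

The next lemma adapts the factorisation of \cite{LeO} to higher derivatives and to functions with poles.

\begin{lem}
\label{lemfactor}
Let $f$ be real meromorphic on $D(0,8)$, with only real zeros and poles, and let $1 \leq j \leq k$ and $f^{(j)} \not\equiv 0$. Let $S$ be the set of distinct poles of $f$ in $(-5,5)$, and set $Q(z) = \prod_{b \in S}(z-b)$. Then
\begin{equation}
\label{factor}
Q^{2j} \, \frac{f^{(j)}}f = P \psi, \quad \psi(z) = \exp \int_{-5}^5 \frac{\sigma(t)}{t-z} \, dt ,
\end{equation}
where $P$ is analytic on $D(0,5)$, and $\sigma$ is a step function with values in $\{0, \ldots, j\}$ whose upward jumps occur only at zeros of $f$. The function $\psi$ is rational and $|\log|\psi|| \leq C \log (6/|y|)$ on $D(0,5)$. If $j=1$ then
\begin{equation}
\label{herglotz}
\psi(z) = 1 + \sum_a \frac{c_a}{a-z}, \quad a \in \R, \quad c_a>0, \quad \sum_a c_a \leq 10.
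\end{equation}
\end{lem}
\textit{Proof.} Let $\mu(x)$ be the number of zeros less the number of poles of $Q^{2j}f^{(j)}/f$ in $(-5,x]$, counting multiplicities. If an interval contains $p$ points of $S$, each of them contributes $j$ to the increment of $\mu$. Each of the at most $p+1$ remaining subintervals contributes at least $-j$, by Rolle's theorem. Thus $\mu(x) - \mu(t) \geq -j$ for $t \leq x$.

Set $\mu^*(x) = \max_{-5 \leq t \leq x} \mu(t)$ and $\sigma = \mu^* - \mu$. Then $0 \leq \sigma \leq j$, and $\sigma$ can increase only where $\mu$ decreases, which requires a zero of $f$. The function $\psi$ is rational, and its order at $x \in (-5,5)$ is the jump there of $-\sigma$. Hence the order of $P$ is the jump of $\mu^*$, which is non-negative. The bound for $\log|\psi|$ is immediate. If $j=1$ then $0 \leq \arg \psi < \pi$ for $y>0$, and this gives (\ref{herglotz}) with $\sum c_a = \int \sigma \, dt$.
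\done

\begin{lem}
\label{lemnopoles}
Let $h$ be analytic on $D(0,8)$, not necessarily real, but with only real zeros. If $B = 1 + \int_{D(0,5)} \log^+|h'/h| \, dm$, then $\log |h(z)/h(i)| \leq e^{CB}$ for $|z| \leq 2$.
\end{lem}
\textit{Proof.} Suppose first that $h$ is real and non-constant, and write $h'/h = P\psi$ as in Lemma \ref{lemfactor}. Subharmonicity gives $\log|P| \leq CB$ on $D(0,4)$, and so $|h'/h| \leq e^{CB}/|y|$ there, by (\ref{herglotz}). Integration along line segments from $i$, followed by reflection, yields $\log|h(z)/h(i)| \leq e^{CB} \log (6/|y|)$ on $D(0,4)$. The conclusion follows by averaging over discs of radius $1$.

In general $h(z)/\overline{h(\bar z)} = e^{2i\phi(z)}$, where $\phi$ is analytic and real, and $h_1 = he^{-i\phi}$ is real. Both $|\phi'(z)|$ and $|(h_1'/h_1)(z)|$ are at most $|(h'/h)(z)| + |(h'/h)(\bar z)|$. Thus $|\phi'| \leq e^{CB}$ on $D(0,4)$, and it suffices to apply the first case to $h_1$.
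\done

\begin{lem}
\label{lemW}
Let $f \in \F$ have $n$ distinct poles in $(-5,5)$, and set
$$
\Lambda = v(i) + n, \quad W = \left| \frac{L'}L \right| + \left| \frac{\Phi'}\Phi \right| .
$$
Then there is a set $E \subseteq [-2,2]$, of measure at most $1/(2\Lambda)$, such that, for $0<\eta \leq 1$,
\begin{equation}
\label{West}
\int_{[-2,2] \setminus E} \int_0^\eta W \, dy \, dx \leq C \left( \Lambda \eta^{1/3} + \Lambda^{2/3} \right), \quad
\int_{-2}^2 \int_\eta^1 W \, dy \, dx \leq C(\eta) v(i) .
\end{equation}
\end{lem}
\textit{Proof.} The following standard estimate will be used. Let $X$ be a compact subset of a bounded simply connected domain $D$, and let $A \geq 1$. If $P$ is analytic with $\log|P| \leq A$ on $D$, and $\log|P(z_0)| \geq -A$ for some $z_0 \in X$, then
\begin{equation}
\label{PJ}
\| P'/P \|_{L^{3/2}(X)} \leq C(D,X) A .
\end{equation}
Indeed, after mapping $(D,z_0)$ conformally to $(\Delta,0)$, Jensen's formula and the differentiated Poisson-Jensen formula bound $|P'/P|$ on $X$ by $O(A + \sum 1/|z-a_\nu|)$, the sum having $O(A)$ terms.

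Now $\log|\Phi(i)| \geq -v(i)$. Since $\Phi$ is a polynomial in $L$ and its derivatives without constant term, Cauchy's estimates imply that $\log|L| \geq -Cv(i)$ at some point of $|z-i| \leq 1/2$. For the second inequality of (\ref{West}) it may be assumed that $\eta \leq 1/2$. In view of (\ref{marty}) and (\ref{local}), it then suffices to apply (\ref{PJ}) to $L$ and $\Phi$ on $\{ |z|<4, \, y>\eta/2 \}$.

For the first inequality, use (\ref{factor}) with $j=1$ and $j=k$. In each case (\ref{area}) and subharmonicity give $\log|P| \leq C\Lambda$ on $D(0,4)$. Also $\log|P| \geq -C\Lambda$ at some point of $|z-i| \leq 1/2$, since $|Q| \geq 2^{-n}$ there. Thus $P'/P$ and $Q'/Q$ have norm at most $C\Lambda$ in $L^{3/2}(D(0,3))$, and by H\"older's inequality they contribute at most $C\Lambda\eta^{1/3}$.

It remains to estimate $\psi'/\psi$. Set $s = 1/(16\Lambda^2)$, and let $Z$ consist of the points of $[-3,3]$ at distance at least $s$ from $S$. The zeros of $f$ in $Z$ may be counted by comparing residues, as in \cite{HW}. At such a zero $a$, (\ref{factor}) with $j=1$ and (\ref{herglotz}) give
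$$
s^{2n} \leq Q(a)^2 \leq |P(a)| c_a \leq e^{C\Lambda} c_a ,
$$
so that their number $N$ is at most $10 e^{C\Lambda} s^{-2n}$. The set $Z$ has at most $n+1$ components, and $\sigma$ has at most $k$ successive downward jumps. Hence the two functions $\sigma$ together have at most $N_1 = 2(k+1)(N+n+1)$ jumps in $Z$. Put $s_1 = s/N_1$, so that $\log (1/s_1) \leq C\Lambda \log 2\Lambda$.

Let $E$ consist of those $x \in [-2,2]$ which lie within $2s$ of $S$, or within $s_1$ of one of these jumps. Its measure is at most $4sn + 2s \leq 1/(2\Lambda)$. Extend $\sigma$ by zero to $\R$. If $x \in [-2,2] \setminus E$ then $\sigma$ is constant on $(x-s_1,x+s_1)$, and so, for $y>0$,
$$
\left| \frac{\psi'(z)}{\psi(z)} \right| = \left| \int_\R \frac{\sigma(t)}{(t-z)^2} \, dt \right| = \left| \int_\R \frac{\sigma(t)-\sigma(x)}{(t-z)^2} \, dt \right| \leq \frac{2k}{s_1} .
$$
The range $0<y<s_1$ therefore contributes at most $C$. Finally, Plancherel's theorem gives $\int_{y>0} y |\psi'/\psi|^2 \, dm \leq C \int \sigma^2 \, dt \leq C$, and the Cauchy-Schwarz inequality yields
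$$
\int_{-2}^2 \int_{s_1}^1 \left| \frac{\psi'}\psi \right| dy \, dx \leq C \left( \log \frac1{s_1} \right)^{1/2} \leq C \Lambda^{2/3} .
$$
\done

\section{A winding number inequality}

Let $f \in \F$ and define, on the upper half of $D(0,8)$,
$$
g = f^{(k-2)}, \quad q = g' - \frac{\im g}y, \quad Y = \frac{q}{iyg''} .
$$
Here $g$ is analytic and $g'' \neq 0$ for $y>0$. Direct differentiation gives
\begin{equation}
\label{dq}
\frac{\partial q}{\partial z} = g'' - \frac{q}{2iy}, \quad \frac{\partial q}{\partial \bar z} = \frac{\bar q}{2iy} .
\end{equation}
At a zero of $q$ the Jacobian of $q$ is thus $|g''|^2>0$. It follows that every zero of $Y$ is isolated and has index $+1$.

Next, because $g$ is real, $\im g(z)/y$ is the mean of $g'$ on the segment from $\bar z$ to $z$, provided that $x$ is not a pole. Integration by parts then gives
\begin{equation}
\label{qmean}
\frac{q(z)}{iy} = \frac12 \int_{-1}^1 (1+s) g''(x+isy) \, ds .
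\end{equation}
Hence $Y$ extends continuously, with value $1$, to all real points at which $g'' \neq 0, \infty$.

\begin{lem}
\label{lemwinding}
Let $-2 \leq a<b \leq 2$ and $0<\eta \leq 1$, and let $\Gamma$ be the stepwise curve from $b$ to $a$ via $b+i\eta$ and $a+i\eta$. Assume that $g'' \neq 0, \infty$ at $a$ and $b$, and that $Y \neq 0$ on $\Gamma$. Then the increment of $\arg Y$ along $\Gamma$ is at least $2\pi p$, where $p$ is the number of distinct poles of $f$ in $(a,b)$.
\end{lem}

The assumptions hold whenever $a$, $b$ and $\eta$ avoid a certain countable set.

\vspace{.1in}
\noindent
\textit{Proof.} Let $x_0 \in (a,b)$ be a zero or pole of $g''$. The function $Y$ is unaffected if a real linear polynomial is subtracted from $g$, or if $g$ is multiplied by a non-zero real constant. It may therefore be assumed that $g(z) \sim (z-x_0)^m$ as $z \to x_0$, where $m \geq 3$ at a zero and $m \leq -1$ at a pole. As $\rho \to 0+$,
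$$
Y(x_0+\rho e^{i\theta}) \to Y_m(\theta) = \frac{e^{i\theta} B_m(\theta)}{i(m-1)\sin\theta}, \quad
B_m(\theta) = 1 - \frac{\sin m\theta}{m \sin\theta} \, e^{-i(m-1)\theta} .
$$
Use of (\ref{qmean}) near $\theta = 0, \pi$ shows that the convergence is uniform on $[0,\pi]$, with $Y_m(0) = Y_m(\pi) = 1$.

Now $\re B_m>0$ on $(0,\pi)$, because $|\sin m\theta| < |m| \sin \theta$ for $|m| \geq 2$, while $B_{-1} = 1-e^{2i\theta}$. Let $\epsilon$ be the sign of $m-1$. The values of $Y_m$ at the end-points force the principal argument of $B_m$ to tend to $\epsilon \pi/2$ as $\theta \to 0+$, and to $-\epsilon\pi/2$ as $\theta \to \pi-$. Thus the increment of $\arg Y_m$ on $[0,\pi]$ is $\pi - \epsilon\pi$, which is $0$ at a zero of $g''$ and $2\pi$ at a pole.

Close $\Gamma$ by the segment from $a$ to $b$, indented above each such $x_0$ by a small semicircle. The semicircles are described clockwise, and $Y=1$ on the rest of the segment, so the added curve contributes $-2\pi p$. The total increment is non-negative, since all zeros of $Y$ have index $+1$.
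\done

By Lemma \ref{lemnormal} and the formula $iyLY = (Lg'/g'')(1 - \im g/(yg'))$, there exists $K \geq 3$, depending only on $k$, such that
\begin{equation}
\label{far}
|iyLY - 1| < \frac12 \quad \hbox{and} \quad |\Phi| \geq \frac{|L|^k}2 \quad \hbox{if $|z| \leq 7$ and $y|L| \geq K$.}
\end{equation}

\begin{lem}
\label{lemsides}
Let $J \subseteq [-2,2] \times (0,1]$ be a vertical segment, or a horizontal segment of length at most half its height above $\R$. If $Y \neq 0$ on $J$, then the increment of $\arg Y$ along $J$ has modulus at most $C(1+\int_J W \, |dz|)$.
\end{lem}

By continuity this also holds for vertical segments starting at a real point where $g'' \neq 0, \infty$.

\vspace{.1in}
\noindent
\textit{Proof.} Assume that the integral is finite, so that $L \neq 0$ on $J$. Describe $J$ upwards or to the right. The total negative variation of $\log (y|L|)$ is then at most $\int_J W \, |dz|$. Stopping alternately when $y|L|$ rises to $2K$ and falls to $K$ divides $J$ into at most $C(1+\int_J W \, |dz|)$ segments, on each of which either $y|L| \geq K$ or $y|L| \leq 2K$. It therefore suffices to prove the lemma when one of these inequalities holds throughout $J$. In the first case the assertion follows from (\ref{far}).

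Suppose that $y|L| \leq 2K$ on $J$. If $J$ is horizontal then $\int_J |L| \, |dz| \leq K$. If $J$ is vertical, integration by parts gives
$$
\int_J |L| \, dy \leq 2K + \int_J y|L'| \, dy \leq 2K \left( 1 + \int_J W \, dy \right).
$$
Since $g'''/g'' = \Phi'/\Phi + L$, the segment $J$ can be divided into at most $C(1+\int_J W\,|dz|)$ pieces, on each of which $\arg g''$ varies by at most $\pi/4$. It remains to bound the increment of $\arg q$ on one such piece.

Let $t$ be the real part of the initial point of $J$, so that $|\arg (z-t) - \pi/2| < \pi/6$ on $J$. The identities $\im q = \im g'$ and $\im ((z-t)q) = \im((z-t)g' - g)$ yield
$$
d( \im q ) = \im (g'' \, dz), \quad d ( \im ((z-t)q) ) = \im ((z-t) g'' \, dz).
$$
If the first of these vanishes somewhere along the piece, then the second vanishes nowhere on it, because $\pi/4+\pi/6<\pi/2$. Hence one of $q$ and $(z-t)q$ has strictly monotone imaginary part, and so meets $\R$ at most once. The increment of $\arg q$ thus has modulus at most $3\pi$.
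\done

\begin{lem}
\label{lempoles}
If $f \in \F$ has $n$ distinct poles in $(-5,5)$, then $n \leq Cv(i)$.
\end{lem}
\textit{Proof.} Let $\nu(x,\rho)$ be the number of distinct poles in $[x-\rho,x+\rho]$, and let $0<\eta \leq 1/2$. Lemma \ref{lemW} provides $\eta' \in [\eta,2\eta]$ with $\int_{-2}^2 W(x+i\eta') \, dx \leq C(\eta)v(i)$. It also provides $a \in (-2,-1)$ and $b \in (1,2)$ such that the integrals of $W$ over $[a,a+2i\eta]$ and $[b,b+2i\eta]$ are at most $C(\Lambda\eta^{1/3} + \Lambda^{2/3})$. Each choice can be made from a set of positive measure, and so Lemmas \ref{lemwinding} and \ref{lemsides} give
$$
\nu(0,1) \leq C(\eta) v(i) + C \left( \Lambda \eta^{1/3} + \Lambda^{2/3} \right), \quad \Lambda = v(i)+n.
$$
On fixing a small $\eta$ and applying Young's inequality, this becomes $\nu(0,1) \leq Cv(i) + \nu(0,5)/40$.

The last term is removed by a standard covering argument. Let $A$ be the supremum of $\rho\, \nu(x,\rho)$ over all real $x$ and $\rho>0$ with $|x|+10\rho \leq 6$; evidently $A$ is finite. For such a pair, $[x-5\rho,x+5\rho]$ is covered by ten intervals of radius $\rho/2$ satisfying the same condition. Apply the last inequality to $f(x+\rho z)$ and use (\ref{local}), to obtain
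$$
\rho \, \nu(x,\rho) \leq C \rho \, v(x+i\rho) + \frac{\rho \, \nu(x,5\rho)}{40} \leq Cv(i) + \frac A2 .
$$
Thus $A \leq Cv(i)$, and it only remains to cover $[-5,5]$ by intervals of radius $1/10$.
\done

\section{An estimate across the real axis}\label{key}

\begin{prop}
\label{keyprop}
Let $f \in \F$. Let $\chi \geq 0$ be a $C^2$ function with compact support in $\Delta$, whose partial derivatives of order at most $2$ have modulus at most $1$. Then
$$
\int_\Delta \log^+|L| \, \nabla^2 \chi \, dm \leq C u(i)^{11/12} .
$$
\end{prop}
\textit{Proof.} By symmetry it may be assumed that $\chi$ is even in $y$, so that $|\chi_y| \leq |y|$, and it suffices to integrate over $y>0$. By (\ref{area}) it may also be assumed that $M = u(i)$ is large. Then $v(i) = M$, by (\ref{far}), and Lemma \ref{lempoles} gives $M \leq \Lambda \leq CM$.

Set $\eta = M^{-1/4}$. Lemma \ref{lemmeans} shows that the strip $0<y<\eta$ contributes at most $CM\eta$. For $|z| \leq 3$ and $y \geq \eta/2$, (\ref{local}) gives $y|L| \geq K$, and so $\log|L|$ is harmonic there, with $0 \leq \log|L| \leq CM/\eta$. A continuous branch $\vartheta(x) = \arg L(x+i\eta)$ therefore has oscillation at most $CM/\eta^2 = CM^{3/2}$ on $[-2,2]$. Green's formula, the Cauchy-Riemann equations and Lemma \ref{lemmeans} give
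\begin{eqnarray}
\int_{y>\eta} \log|L| \, \nabla^2\chi \, dm &=& \int_{y=\eta} \left( - \chi \vartheta' - \chi_y \log|L| \right) dx \nonumber \\
&\leq& \int_{-1}^1 \chi_x(x+i\eta) \vartheta(x) \, dx + CM\eta .
\label{green}
\end{eqnarray}

The point is now that $\vartheta$ is almost increasing. By (\ref{far}), the increment of $\arg Y$ from $b+i\eta$ to $a+i\eta$ is at most $\vartheta(b) - \vartheta(a) + \pi$. The height $\eta$ is admissible in Lemma \ref{lemwinding}, since $Y \neq 0$ on this segment. Enlarge the set $E$ of Lemma \ref{lemW} by the countable set of excluded values of $a$ and $b$, and by the null set of other $x$ for which $\int_0^\eta W \, dy$ diverges. Define
$$
I(x) = C \left( 1 + \int_0^\eta W(x+iy) \, dy \right) \quad (x \notin E), \qquad I(x) = CM^{3/2} \quad (x \in E).
$$
Then
$$
\vartheta(a) - \vartheta(b) \leq I(a) + I(b) \quad (-2 \leq a \leq b \leq 2).
$$
This follows from Lemmas \ref{lemwinding} and \ref{lemsides} if $a,b \notin E$, and from the bound on the oscillation otherwise. Hence the non-decreasing function $\vartheta^*(x) = \sup_{-2 \leq a \leq x} (\vartheta(a) - I(a))$ satisfies $|\vartheta - \vartheta^*| \leq I$. Because $\chi \geq 0$, integration by parts gives $\int \chi_x(x+i\eta) \vartheta^*(x) \, dx \leq 0$. By Lemma \ref{lemW}, the last integral in (\ref{green}) is therefore at most
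$$
\int_{-1}^1 I(x) \, dx \leq C \left( M\eta^{1/3} + M^{2/3} + M^{1/2} \right) \leq CM^{11/12} .
$$
\done

\section{Proof of Theorem \ref{thm2}(a) and (b)}\label{global}

From now on the constants may also depend on $f$ and $\kappa$, and it may be assumed that $\kappa \leq 1/100$. Choose $r_0 \in (1/2,1)$ such that all non-real zeros and poles of $f$ and $f^{(k)}$ lie in $D(0,r_0)$. Write $r_1 = (1+r_0)/2$ and $\delta = \delta(z) = 1-|z|$, and set
$$
\Omega = \{ r_0<|z|<1, \ y>0 \}, \quad \Sigma = \{ r_1 \leq |z|<1, \ y \geq \kappa \delta \}, \quad U = 1 + \log^+ (\delta |L|).
$$
Lemma \ref{lemharnack} applies to $\Omega$, and $\kappa\delta \leq d \leq \delta$ on $\Sigma$. The boundary of $\Omega$ consists of circular arcs and segments meeting at right angles, so that $e^{[z,ir_1]} \leq C/(y\delta)$ on $\Sigma$. Consequently
\begin{equation}
\label{quad}
\log^+|L| + \log^+ \frac1{\delta^k|\Phi|} \leq C \delta^{-2} \quad \hbox{on $\Sigma$.}
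\end{equation}
For real $x$ with $r_1 \leq |x|<1$, put
\begin{equation}
\label{fx}
f_x(\zeta) = f(x+\rho\zeta), \quad \rho = \frac{1-|x|}{16} .
\end{equation}
Then $f_x \in \F$ and $x+i\rho \in \Sigma$. The functions associated with $f_x$ satisfy $u(i) \leq U(x+i\rho)$ and $v(i) \leq C\rho^{-2}$. By Lemma \ref{lempoles}, $f$ has at most $C\rho^{-2}$ distinct poles in $(x-5\rho,x+5\rho)$, and summing a geometric series proves (b).

To prove (a) it suffices to show that the non-increasing function
$$
A(t) = 1 + \max \{ \delta(z) U(z) : \, z \in \Sigma, \ \delta(z) \geq t \}
$$
is bounded as $t \to 0+$. Each point of $\Sigma$ with $t/2 \leq \delta \leq t$ is at bounded hyperbolic distance from one with $\delta = t$. Thus (\ref{harnack}) gives, for small $t$,
\begin{equation}
\label{doubling}
A(t/2) \leq C A(t).
\end{equation}

Take $z^* = (1-t)\xi \in \Sigma$, with $|\xi| = 1$ and $t$ small. The constants below do not depend on $z^*$. A test function will be constructed from the positive harmonic functions
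$$
\alpha_1(z) = \log \frac1{|z|}, \quad \alpha_2(z) = \tau + \frac14 \, \re (1 - \bar\xi z) \quad (1/2 \leq |z|<1),
$$
where $\tau \in [t/4,t]$ is determined by $\alpha_1(z^*) = 2\alpha_2(z^*)$. Fix a smooth convex function $\beta$ which vanishes on $(-\infty,1]$, has $\beta''>0$ on $(1,3)$, and is linear on $[3,\infty)$. With $s = \alpha_1/\alpha_2$, the function $\chi_0 = \alpha_2 \beta(s)$ satisfies
$$
\nabla^2 \chi_0 = \frac{\beta''(s)}{\alpha_2} \, |\nabla \alpha_1 - s \nabla \alpha_2|^2 \geq 0 .
$$
If $c$ is small then $3/2 \leq s \leq 5/2$ on $D(z^*,ct)$. Since $|\nabla\alpha_1| \geq 1$ and $|\nabla\alpha_2| = 1/4$, it follows that $\nabla^2\chi_0 \geq c/t$ on this disc, where also $U \geq cU(z^*)$ by (\ref{harnack}).

Fix $r_2<r_3<1$, with $1-r_2$ small compared with $1-r_1$. Let $\chi$ be the product of $\chi_0$ and a fixed smooth non-negative function which is $0$ for $|z| \leq r_2$ and $1$ for $|z| \geq r_3$. The functions $\beta'(s)$ and $\beta(s) - s\beta'(s)$ are bounded, and $\alpha_2 \geq \delta/3$ wherever $\beta''(s) \neq 0$. Hence the partial derivatives of $\chi$ of order $j$ satisfy
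\begin{equation}
\label{chiest}
|\partial^j \chi| \leq C \delta^{1-j} \quad (j = 0,1,2).
\end{equation}
On the support of $\chi$ the inequalities $\alpha_2 \leq \alpha_1 \leq 2\delta$ imply that
\begin{equation}
\label{support}
\delta \geq t/8, \quad |z-\xi|^2 \leq 2 \, \re (1-\bar\xi z) \leq 16 \delta .
\end{equation}
Since $U$ is integrable on $r_2 \leq |z| \leq r_3$, the properties of $\chi_0$ give
\begin{equation}
\label{lower}
\int_\Delta U \, \nabla^2\chi \, dm \geq c t \, U(z^*) - C .
\end{equation}

For an upper bound, take a Whitney partition of unity $(\varphi_\nu)$ on $r_2 \leq |z|<1$. Here $\varphi_\nu \geq 0$ is supported in $D_\nu = D(z_\nu,\delta_\nu/200)$, with $z_\nu = x_\nu+iy_\nu$ and $\delta_\nu = \delta(z_\nu)$, the discs have bounded overlap, and $|\partial^j\varphi_\nu| \leq C\delta_\nu^{-j}$ for $j \leq 2$. Let $I_\nu = \int U \, \nabla^2(\chi\varphi_\nu) \, dm$, and consider only those $D_\nu$ which meet the support of $\chi$.

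Suppose first that $|y_\nu| \geq \delta_\nu/20$. Then $D_\nu$ or its reflection lies in $\Sigma$. By Lemma \ref{lemharnack}, $U$ differs on $D_\nu$ by at most $C$ from a function whose Laplacian has modulus at most $C\delta_\nu^{-2}$. Green's formula and (\ref{chiest}) give $I_\nu \leq C\delta_\nu$. By (\ref{support}), at most $C2^{l/2}$ of the discs have $2^{-l-1}<\delta_\nu \leq 2^{-l}$, and so these $I_\nu$ have sum at most $C$.

If $|y_\nu|<\delta_\nu/20$ then $D_\nu \subseteq D(x_\nu,(1-|x_\nu|)/16)$. Proposition \ref{keyprop} applied to $f_{x_\nu}$, together with (\ref{doubling}), (\ref{chiest}) and (\ref{support}), now gives
$$
I_\nu \leq C \delta_\nu \left( \frac{A(ct)}{\delta_\nu} \right)^{11/12} \leq C \delta_\nu^{1/12} A(t)^{11/12} .
$$
For each $l$, at most $C$ discs of this second kind have $2^{-l-1}<\delta_\nu \leq 2^{-l}$. Summation and (\ref{lower}) yield $tU(z^*) \leq CA(t)^{11/12}$. Since $z^*$ was arbitrary and $A$ is non-increasing, it follows that $A(t) \leq C + CA(t)^{11/12}$. Thus $A$ is bounded.
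\done

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}\label{proof1}

Retain the notation of Section \ref{global}, with $\kappa = 1/100$ and with $r_0$ so large that $D(0,r_0)$ contains the poles of $h$. Let $p=1$ for Theorem \ref{thm1} and $p=2$ for Theorem \ref{thm3}. Then $\log^+|L| \leq C\delta^{-p}$ on $\Sigma$ and on its reflection $\Sigma'$ in $\R$. For $p=1$ this is Theorem \ref{thm2}(a). For $p=2$ it is (\ref{quad}), applied to $f(z)$ and $\overline{f(\bar z)}$, since reality was not used in deriving that estimate. Integrating $L$ along the imaginary axis from $\pm ir_1$, and then along circles about $0$, gives
\begin{equation}
\label{offaxis}
| \log|f| | \leq \exp (C\delta^{-p}) \quad \hbox{on $\Sigma \cup \Sigma'$.}
\end{equation}

Now let $|z|$ be close to $1$, with $|y|<\kappa\delta(z)$, and define $\rho$ and $f_x$ by (\ref{fx}). Then $|y| \leq \rho$, and $\rho$ is comparable to $\delta(z)$. The proof of (\ref{area}) uses reality only to pass from the upper half-disc to the lower. Applying it in each half separately gives $\int_{D(0,5)} \log^+|f_x'/f_x| \, dm \leq C\rho^{-p}$. Since $h'/h = \pm L$, Lemma \ref{lemnopoles} applied to $h(x+\rho\zeta)$ and (\ref{offaxis}) yield
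$$
\log|h(z)| \leq \log|h(x+i\rho)| + \exp (C\rho^{-p}) \leq \exp (C\delta(z)^{-p}).
$$
This and (\ref{offaxis}) give the required bounds for $M(r,h)$. The first inequality of (\ref{main}) follows from the first fundamental theorem.
\done

\section{Proof of Theorem \ref{thm2}(c)}

A pole $b \neq 0$ of multiplicity $m$ contributes at least $m(1-|b|)/2$ to $N((1+|b|)/2,f)$, and so the condition is necessary. Assume conversely that it holds. Then (b) gives $N(r,f) \leq \exp(C/(1-r))$, while (a) gives (\ref{offaxis}) with $p=1$ and $\kappa = 1/100$. It remains to estimate $f(z)$ when $|z|$ is close to $1$ and $0<|y|<\kappa\delta(z)$.

Let $F = f_x$ be as in (\ref{fx}), with associated function $u$, and with $n$ distinct poles in $(-5,5)$. Then $u(i) \leq C/\rho$ and $n \leq C\rho^{-2}$. Set $t = 1/(64(n+1))$. The real points within $8t$ of these poles form a set of measure less than $1/4$. Hence Lemma \ref{lemmeans} provides $a_1 \in [-2,-1]$ and $a_2 \in [1,2]$ such that $F$ has no poles in $D(a_j,8t)$ and
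$$
u(a_j+is) \leq C \left( u(i) + \log \frac3t \right) \leq \frac C\rho \quad (t \leq s \leq 1, \ j = 1,2).
$$
Integrate $F'/F$ from $i$ to $a_j+i$, and then down to $a_j+it$. By (\ref{local}) and (\ref{offaxis}), this gives $\log|F| \leq e^{C/\rho}$ on these paths. Lemma \ref{lemnopoles} and (\ref{area}), applied to $F(a_j+t\zeta)$, extend the bound to $[a_j-it,a_j+it]$. By symmetry it holds on the whole boundary of the rectangle $[a_1,a_2] \times [-1,1]$.

Let $b_1, \ldots, b_N$ be the poles of $F$ in this rectangle, repeated according to multiplicity, so that $N \leq e^{C/\rho}$. The maximum principle, applied to $F(\zeta) \prod_l ((\zeta-b_l)/5)$ at $\zeta = iy/\rho$, gives
$$
\log|f(z)| \leq e^{C/\rho} + N \log \frac{5\rho}{|y|} \leq \exp \left( \frac C{1-|z|} \right) \log \frac5{|y|} .
$$
On combination with (\ref{offaxis}), integration over $|z|=r$ delivers $m(r,f) \leq \exp(C/(1-r))$.
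\done

\section{Examples}\label{examples}

\textit{Poles of high multiplicity.} Let $k \geq 2$ and $0<\varepsilon_n<1$, and let $x_j$ run through the points $2^n$ and $2^n+\varepsilon_n$, for $n \geq 1$. On $\re w>0$ set
$$
b_j(w) = \frac{x_j-w}{x_j+w}, \quad \Pi = \prod_j b_j, \quad \hbox{so that} \quad |b_j|<1, \quad \sum_j |b_j'| \leq \sum_j \frac2{x_j} \leq 4 .
$$
Take a large $K_0$, and choose $t_j \in [0,1)$ so that each $K_0/\Pi'(x_j) + t_j$ is an integer. Then there is a real meromorphic function $F$ on $\re w>0$, with zeros and poles only at the $x_j$, such that
$$
\frac{F'}F = \frac{K_0}\Pi + \sum_j t_j \, \frac{b_j'}{b_j} .
$$
Since $|\Pi F'/F - K_0| \leq 4$, the function $G = F/F'$ is analytic with $|G| \leq 1/(K_0-4)$. By (\ref{rec}) and Cauchy's estimates, $G^kF^{(k)}/F$ has no zeros in $\re w>1/2$, provided that $K_0$ is large in terms of $k$. Thus (\ref{bol}), with $A=1$ and $B=0$, gives a function $f$ satisfying the hypotheses of Theorem \ref{thm2}.

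At $2^n$ and $2^n+\varepsilon_n$ the values of $\Pi'$ have opposite signs and modulus at most $\varepsilon_n$. One of these points is therefore a pole of $F$ of multiplicity at least $K_0/\varepsilon_n - 1$. By letting $\varepsilon_n \to 0$ fast enough, $N(r,f)$ can be made to exceed any prescribed increasing function as $r \to 1-$.

\vspace{.1in}
\noindent
\textit{The number of distinct poles.} The function $V = (1-z)^{-2}$ is univalent on $\Delta$ and real only on $(-1,1)$. Hence $f = \tan V$ has only real zeros and poles, and $\overline n(r,f) \sim (1-r)^{-2}/\pi$. Moreover,
$$
f'' = \frac{2(V')^2}{\cos^2 V} \left( \tan V + \frac3{4V} \right).
$$
The large roots of $\tan V = -3/(4V)$ lie one near each large multiple of $\pi$, by Rouch\'e's theorem, and so are real by symmetry. Thus Theorem \ref{thm2}(b) is sharp for $k=2$.

\vspace{.1in}
\noindent
\textit{A non-real function.} Let $G(w) = -\int_w^{+\infty} e^{is^2} \, ds$. The classical asymptotics of this Fresnel integral give $G(w) = (1+o(1)) e^{iw^2}/(2iw)$ as $w \to \infty$ with $-\pi/4 \leq \arg w \leq \pi/2$. The same formula holds for $-\pi/2 \leq \arg w \leq -\pi/4$, with an additional bounded term. That term is negligible when $\re w \geq 1$, since then $|e^{iw^2}| \geq e^{|w|}$ in the latter sector. Hence $G$ has no zeros in $\re w>B$ if $B$ is large. On this half-plane set
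$$
F = \exp \int \frac{dw}{G(w)}, \quad \hbox{so that} \quad \frac{F''}F = \frac{1-e^{iw^2}}{G^2} .
$$
Then $F$ has no zeros or poles, and $F''$ has only real zeros. The same is true of the function $f$ given by (\ref{bol}) with $k=2$ and $A=1$.

On the curve in $\Delta$ corresponding to $\arg w = \pi/4$, the quantity $1-|z|$ is comparable to $1/|w|$ as $w \to \infty$, and so $\log|f'/f| \geq c(1-|z|)^{-2}$ there. The Borel-Carath\'eodory inequality and Cauchy's estimate, applied to $\log f$, now give $\log\log M(r,f) \geq c(1-r)^{-2}$ as $r \to 1-$. Thus Theorem \ref{thm3} is sharp for $k=2$.

\end{document}
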